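\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\KK}{\mathbb K}
\newcommand{\tra}{^{\mathsf T}}

\begin{document}
\title{Complete reduction of Feynman integrals\\ by covariant differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that covariant differentiation at generic masses, followed by an expansion along a single line in mass space, gives the complete integration-by-parts reduction of a Feynman integral family with nonzero external Gram determinant. Numerators and mass configurations are arbitrary. All relations among the limiting integrals appear as residues, and for $L$ loops and $n$ propagators it is enough to inspect integrals with at most $(L+1)(n-1)$ dots. The master integrals never need more than $(L+1)n$ dots. We also construct the connection directly from the Symanzik polynomials. The outcome is a reduction to a provably minimal basis in a singly exponential number of arithmetic operations.
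\end{abstract}

\tableofcontents

\section{Introduction}

Integration-by-parts (IBP) identities \cite{CT,Laporta} reduce the infinitely many members of an integral family to finitely many master integrals \cite{SP,LP,BBKP}. In practice one solves the identities for a finite set of seeds and enlarges this set until the answer looks stable. Relations that originate in higher sectors are then easily overlooked \cite{magic}. Recent strategies shrink the seed set or replace it by symbolic rules \cite{seedless,Feng,tube}, and Gr\"obner bases for $D$-modules are guaranteed to find every relation \cite{OT}. As far as we know, none of these methods has been shown to give a complete reduction at singly exponential cost.

Von Gersdorff and Lessa \cite{GL} proposed to compute the connection of a topology once, with all masses different, and to reach the masses of interest by a series expansion along a line. Their method does not cover general numerators, and it replaces vanishing masses by a regulator. It assumes that the connection has a simple pole and that a certain recursion is invertible, and it leaves open whether the relations found in the limit are all there are. Such limits were studied earlier by Chestnov, Matsubara-Heo, Munch and Takayama \cite{CMMT}. They give a method based on the connection, whose derivation is partly conjectural, and a proven one that starts from a holonomic $D$-module instead. The work closest to our criterion is that of Li, Mu and Ma \cite{LMM}, who constrain reduction coefficients by demanding that the Taylor part of every integral be finite. Their constraints come from derivatives of the master integrals, and the completeness of a given set of derivatives enters as a hypothesis.

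Our goal is to turn the method of ref.~\cite{GL} into a complete algorithm with bounds that are known in advance. For a family with $L$ loops, $n$ propagators and $E$ independent external momenta we prove three results.
\begin{enumerate}
\item The expansion along one line gives the full IBP reduction, numerators included, at every mass configuration. All relations are residues of integrals with at most $(L+1)(n-1)$ dots.
\item At every mass configuration, the master integrals of a sector with $m$ propagators can be chosen without numerators and with at most $(L+1)m$ dots.
\item The connection and a minimal basis can be computed in $2^{\mathrm{poly}(n+E)}$ arithmetic operations. For a fixed family, the cost of reducing an integral is polynomial in its indices and tensor rank.
\end{enumerate}
The only hypothesis is that the external Gram determinant is nonzero, which is no condition for vacuum diagrams. Massless lines, thresholds, light-like legs and linearly dependent propagators are allowed.

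Section \ref{sec:method} derives the reduction formula and the two bounds. Section \ref{sec:ex} contains examples, some of which defeat the original method. In section \ref{sec:alg} we build the connection and count operations, and section \ref{sec:concl} concludes. Two technical proofs are placed in the appendices.

\section{Reduction at arbitrary masses}
\label{sec:method}

\subsection{Setup}

Take loop momenta $q_1,\dots,q_L$, external momenta $p_1,\dots,p_E$ with $\det(p_j\cdot p_l)\neq0$, and inverse propagators $z_i=k_i^2+u_i$, $i=1\dots n$. Each $k_i$ is a rational linear combination of the momenta involving at least one $q_a$. We call the squared masses of interest $u_0$ and put $w=u-u_0$ and $\partial_i=\partial/\partial u_i$. Let $\KK_0\subset\mathbb C$ be a finitely generated field containing the $u_{0,i}$ and the $p_j\cdot p_l$, and let $\KK=\KK_0(d)$, with the dimension $d$ an indeterminate.\footnote{Symbolic masses and invariants are included, as algebraically independent complex numbers.}

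An integrand $f$ is a polynomial over $\KK$ in the scalar products, the $u_i$ and the $1/z_i$. An integral is an integrand modulo all IBP expressions $\frac{\partial}{\partial q_a}\cdot(\pi f)$ with $\pi\in\{q_b,p_j\}$. The integrals form a space $\M$ on which $u_i$ and $\partial_i$ act. The spaces of integrals at generic masses and at $u_0$ are
\be
V=\KK(u)\otimes_{\KK[u]}\M\,,\qquad V_0=\M\Big/\sum_i w_i\M\,.
\ee
By a \emph{complete reduction} we mean a basis of $V_0$ together with the coordinates of any given integral. It thus accounts for the IBP identities of all seeds in all sectors. Graph symmetries can be imposed afterwards.

We call $I_\nu=\prod_i z_i^{-\nu_i}$ with all $\nu_i\geq0$ a \emph{scalar} integral. Its sector is $S=\{i:\nu_i>0\}$, and it has $\sum_{i\in S}(\nu_i-1)$ dots. The corner integral is $C=I_{1\dots1}$.

As in ref.~\cite{GL}, let $\vec I$ be a vector of $N$ integrals that form a basis of $V$, with $\partial_i\vec I=-A_i\vec I$. Each integral $K$ has a coefficient vector $\vec X_K$, and
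\be
K=\vec X_K\cdot\vec I\,,\qquad \vec X_{\partial_iK}=D_i\vec X_K\,,\qquad D_i=\partial_i-A_i\tra\,.
\ee
Until section \ref{sec:alg} we regard the $A_i$ and $\vec X_C$ as given. Usually $\vec X_C$ is one of the unit vectors $\vec e_a$.

\subsection{Numerators}
\label{sec:num}

We first show that these data determine every $\vec X_K$. The tool is Tarasov's dimension shift \cite{Tarasov}, which we need as an exact statement about $\M$. Introduce Schwinger parameters $x_i$ through
\be
Z(x)=\int\prod_a\frac{d^dq_a}{\pi^{d/2}}\,e^{-\sum_ix_ik_i^2}=\U^{-d/2}e^{-\F_0/\U}\,,\qquad
\omega_i=\frac{\partial\log Z}{\partial x_i}\,.
\ee
The Symanzik polynomials $\U$ and $\F_0$ are homogeneous of degrees $L$ and $L+1$. By Wick's theorem, the Gaussian average $\langle\mathcal N\rangle$ of a polynomial $\mathcal N$ in the scalar products lies in $\KK[x,1/\U]$. For instance, $\langle k_i^2\rangle=-\omega_i$.

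Now let $x_i$ act on integrals as $-\partial_i$, and on the space $\HH$ of Laurent polynomials in the $z_i$ as $-\partial/\partial z_i$. We prove in appendix \ref{app:gauss} that $\U(x)$ is invertible on $\M$ and that
\be
\M=\KK[x,1/\U]\otimes_{\KK[x]}\HH\,,\qquad \mathcal N h=\langle\mathcal N\rangle h\quad(h\in\HH)\,.
\label{eq:M}
\ee
In particular $\M=0$ if $\U$ vanishes identically, so we assume $\U\neq0$ for the full family. From $u_i=z_i-k_i^2$ and $[u_i,x_j]=\delta_{ij}$ we get, for $f\in\KK[x,1/\U]$,
\be
u_i\,(fh)=f\,z_ih+\Big(\frac{\partial f}{\partial x_i}+\omega_if\Big)h\,.
\label{eq:uaction}
\ee

On the right-hand side of eq.~(\ref{eq:M}), define $\sigma$ as the substitution $d\to d+2$ in the coefficients followed by multiplication with $\U^{-1}$. It is a bijection that commutes with the $x_i$. It also commutes with the $u_i$, by eq.~(\ref{eq:uaction}) and $Z|_{d\to d+2}=Z/\U$. Every integrand can be written with all $n$ denominators present, so eq.~(\ref{eq:M}) brings any integral to the form
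\be
K=\sum_{j\geq0}P_j(u,x)\,\sigma^jC
\label{eq:tarasov}
\ee
with explicit polynomial operators $P_j$.

The span $V'\subset V$ of all derivatives of $C$ has finite dimension (see ref.~\cite{SP}, or section \ref{sec:build}). Since $\sigma^{-1}C=\U C$, we have $\sigma^{-1}V'\subset V'$, and equality follows by comparing dimensions. Eq.~(\ref{eq:tarasov}) then gives $V'=V$. Covariant differentiation of $\vec X_C$ therefore produces a basis of scalar integrals, and from now on we take $\vec I$ to be scalar. Then $\sigma^{-1}\vec I=R\vec I$, where the invertible matrix $R$ has the rows $\U(-D)\vec e_a$, and
\be
\vec X_{\sigma K}\tra=\big(\vec X_K\tra R^{-1}\big)\big|_{d\to d+2}\,,\qquad
\vec X_K=\sum_jP_j(u,-D)\,\vec X_{\sigma^jC}\,.
\label{eq:XK}
\ee
No auxiliary masses for the irreducible scalar products are needed.

\subsection{The limit along a line}
\label{sec:limit}

Choose $v\in\KK_0^n$ such that no denominator of the $A_i$ or of $\vec X_C$ vanishes identically on the line $u=u_0+tv$. By eq.~(\ref{eq:XK}), every $\vec X_K$ then restricts to a rational function $\vec X_K(t)$.\footnote{The matrix $R^{-1}$ causes no trouble. As $R\vec I$ obeys the differential equation in $d-2$ dimensions, $\partial_i\log\det R=\operatorname{tr}A_i(d)-\operatorname{tr}A_i(d-2)$. The zeros of $\det R$ are thus poles of one of these two connections, and the line does not depend on $d$.} Consider the formal power series solutions, with coefficients in $\KK$, of
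\be
\Big(\frac{d}{dt}+\A(t)\Big)\vec y=0\,,\qquad \A=\sum_iv_iA_i\,.
\label{eq:ode}
\ee
Let the columns of the $N\times M$ matrix $Q(t)$, $M\leq N$, be a basis of these solutions. We assume nothing about the pole of $\A$, and section \ref{sec:cost} shows how to find $Q$ in general. For each integral we define a residue $\vec r_K$ and a constant term $\vec c_K$ in $\KK^M$ by
\be
Q(t)\tra\vec X_K(t)=\dots+t^{-1}\vec r_K+\vec c_K+O(t)\,.
\label{eq:series}
\ee
Replacing $K$ by $w_iK$ multiplies this series by $v_it$. Replacing $K$ by $(v\cdot\partial)K$ differentiates it with respect to $t$.

Let $\R\subset\KK^M$ be the span of all residues. We will show that the vectors $\vec\xi$ orthogonal to $\R$ correspond one to one to the linear functionals on $V_0$.

Given such a vector, put $\chi(K)=\vec c_K\cdot\vec\xi$. Since $\vec c_{w_iK}=v_i\vec r_K$, this functional vanishes on $w_i\M$ and is defined on $V_0$. Its values on the integrals $(v\cdot\partial)^jI_a$ are the derivatives of $Q\vec\xi$ at $t=0$. Hence $\chi=0$ only if $\vec\xi=0$.

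Conversely, given a functional $\chi$ on $V_0$, form the formal Taylor series
\be
\Phi(K)=\sum_{b\in\mathbb N^n}\chi(\partial^bK)\,\frac{w^b}{b!}\,.
\ee
Clearly $\Phi(\partial_iK)=\partial_i\Phi(K)$, and the Leibniz rule gives $\Phi(w_iK)=w_i\Phi(K)$. Formal power series have no zero divisors, so every relation valid in $V$ holds for these series once its denominators are cleared. This applies to $\partial_i\vec I=-A_i\vec I$ and to $K=\vec X_K\cdot\vec I$, whose denominators do not vanish on the line. Setting $w=tv$ we find $\Phi(\vec I)=Q\vec\xi$ for some $\vec\xi$, and $\Phi(K)=\vec X_K\cdot Q\vec\xi$. The latter is a power series with constant term $\chi(K)$. Thus $\vec r_K\cdot\vec\xi=0$ and $\vec c_K\cdot\vec\xi=\chi(K)$ for all $K$.

Passing to the dual spaces, we have shown that \emph{the constant term gives an isomorphism}
\be
V_0\;\cong\;\KK^M/\R\,,\qquad K\mapsto\vec c_K\,.
\label{eq:main}
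\ee
A combination of integrals vanishes by IBP identities at $u_0$ exactly when its constant term is a combination of residues. Under the assumptions of ref.~\cite{GL}, where $\A=\A_{-1}/t+O(1)$, the columns of $Q(0)$ span the kernel of $\A_{-1}$ and $\vec c_K$ is the limit computed there. The space $\R$ holds the relations that the condition $\A_{-1}\vec I(u_0)=0$ of that paper does not see.

\subsection{Bounds on the number of dots}
\label{sec:bounds}

So far $\R$ is defined by infinitely many integrals. To reduce them to a finite list we use the following fact, proved in appendix \ref{app:hodge}. Let $\U$ and $\F$ be any homogeneous polynomials over $\KK_0$ of degrees $L$ and $L+1$ in $m$ variables, and set
\be
H(\U,\F)=\KK[x,1/\U]\;\U^{-d/2}e^{-\F/\U}\Big/\text{total derivatives}\,,
\label{eq:H}
\ee
with $H=0$ if $\U=0$. \emph{Then $H(\U,\F)$ is spanned by the monomials $x^a$ of degree at most $(L+1)m$.} No smoothness or genericity is required.

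Fix a sector $S$ and apply eq.~(\ref{eq:M}) to the subfamily with only the propagators in $S$. Call its corner $C_S$ and its Symanzik polynomials $\U_S$ and $\F_{0,S}$. Modulo subsectors, its integrals are $f\,C_S$ with $f\in\KK[x,1/\U_S]$, and $x^aC_S$ is a multiple of a scalar integral with $|a|$ dots. The integral $z_iC_S$ lies in a subsector. By eq.~(\ref{eq:uaction}), $w_i$ therefore acts on $fC_S$ exactly as $\partial/\partial x_i$ acts on
\be
f\;\U_S^{-d/2}e^{-\F_S/\U_S}\,,\qquad \F_S=\F_{0,S}+\U_S\sum_{i\in S}u_{0,i}x_i\,.
\ee
Setting $w=0$ turns the sector into $H(\U_S,\F_S)$. By induction on $S$ we obtain the first bound,
\be
V_0=\operatorname{span}\big\{K:\ K\text{ scalar, of any sector }S,\text{ with at most }(L+1)|S|\text{ dots}\big\}\,.
\label{eq:dots}
\ee

The residues are controlled by the same fact in one dimension less. The two rules below eq.~(\ref{eq:series}) imply
\be
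\vec r_{(v\cdot x)K}=0\,,\qquad \vec r_{(\ell\cdot w)K}=0\quad\text{for every constant vector }\ell\text{ with }\ell\cdot v=0\,.
\label{eq:kill}
\ee
Consider an integral whose denominators lie in $S$. It is a combination of integrals of the subfamily, with coefficients polynomial in $w$. If $v_i=0$ for all $i\in S$, the integrals of the subfamily are annihilated by $v\cdot\partial$. The series (\ref{eq:series}) is then a polynomial in $t$ and has no residue.

Otherwise pick $j\in S$ with $v_j\neq0$. Without changing the residue we may replace each $w_i$, $i\notin S$, by $v_iw_j/v_j$, and so work inside the subfamily. Modulo subsectors, the first relation in eq.~(\ref{eq:kill}) restricts $f$ to the hyperplane $\sum_{i\in S}v_ix_i=0$. The second one divides out the total derivatives along this hyperplane. What remains is the space (\ref{eq:H}) for the restrictions of $\U_S$ and $\F_S$ to the hyperplane, which has dimension $|S|-1$. Induction on $S$ gives the second bound,
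\be
\R=\operatorname{span}\big\{\vec r_K:\ K\text{ scalar, of any sector }S,\text{ with at most }(L+1)(|S|-1)\text{ dots}\big\}\,.
\label{eq:Rbound}
\ee
Eqs.~(\ref{eq:XK}), (\ref{eq:main}), (\ref{eq:dots}) and (\ref{eq:Rbound}) establish the first two results announced in the introduction.

\subsection{Stopping early}

Eq.~(\ref{eq:Rbound}) covers the worst case, and one would like to recognize when fewer dots suffice. This is possible if the $v_i$ are kept as indeterminates. For a Laurent series solution $\vec y$ of eq.~(\ref{eq:ode}) over $\KK(v)$, write
\be
\phi(K)=\vec X_K\cdot\vec y=\sum_kt^k\phi_k(K)\,.
\ee
Let $W_\rho$ be the space of solutions for which $\phi(K)$ has no pole whenever $K$ is scalar with at most $\rho$ dots. Suppose that
\begin{itemize}
\item[(i)] $W_{\rho+1}=W_\rho$;
\item[(ii)] an element of $W_\rho$ is determined by the values $\phi_0(K)$ of these scalar integrals;
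\item[(iii)] every proper subfamily is spanned at $u_0$ by scalar integrals with at most $\rho+1$ dots.
\end{itemize}
The first two are rank conditions. The third can be read off if the subfamilies are treated first.

By integrability, $\nabla_i=\partial/\partial v_i+tA_i$ maps solutions to solutions. It replaces $\phi(K)$ by $\partial_{v_i}\phi(K)-t\phi(\partial_iK)$. By (i) it therefore preserves $W_\rho$, and it acts on the values in (ii) by plain differentiation. A space of vectors that is stable under all $\partial_{v_i}$ has a constant basis, namely its reduced echelon basis. By (ii), $W_\rho$ then has a basis annihilated by all $\nabla_i$. For a member of this basis,
\be
\partial_{v_i}\phi_k(K)=\phi_{k-1}(\partial_iK)\,,\qquad v_i\,\phi_k(K)=\phi_{k+1}(w_iK)\,.
\label{eq:flat}
\ee
Together with eq.~(\ref{eq:ode}), this shows that $\phi_k(K)$ is homogeneous of degree $k$ in $v$. If $K$ is an undotted scalar integral and $k\leq\rho$, then $\phi_k(K)$ is a polynomial. Indeed, it vanishes for $k<0$, and otherwise its derivatives of order $k+1$ are residues $\phi_{-1}(\partial^aK)$, which vanish by (i).

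Expand every $\phi_k(K)$ as an iterated Laurent series in $v_1\ll\dots\ll v_n$. For $b\in\mathbb Z^n$, let $\phi^b(K)$ be the coefficient of $v^b$ in the component of degree $\sum_i b_i$. Assume that $\phi^b\neq0$ for some $b$ with a negative entry, and choose $b$ so that $T=\{i:b_i<0\}$ is maximal. Let $S$ be the complement of $T$, let $1_T$ be the indicator vector of $T$, and put $\mu=\phi^{-1_T}$. By eq.~(\ref{eq:flat}), $\mu$ vanishes on $\partial_i\M$ for $i\in T$. By maximality it vanishes on $w_j\M$ for $j\in S$. It is nonzero, because
\be
\phi^b(K)=\mu\Big(\prod_{i\in T}w_i^{-b_i-1}\prod_{j\in S}\frac{\partial_j^{b_j}}{b_j!}\,K\Big)\,.
\ee

Modulo the derivatives $\partial_i$ with $i\in T$, every integrand equals $f/\prod_{i\in T}z_i$, where $f$ belongs to the subfamily $S$. The IBP operators commute with the extra denominators up to such derivatives. So $f\mapsto\mu(f/\prod_{i\in T}z_i)$ is a nonzero functional on the integrals of the subfamily at $u_0$. By (iii), there are an undotted scalar $K$ and a multi-index $a$ supported in $S$, with $|a|\leq\rho+1$, such that
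\be
0\neq\mu(\partial^aK)=a!\,\phi^{a-1_T}(K)\,.
\ee
This is the coefficient of a monomial with a negative exponent in a component $\phi_k(K)$ with $k\leq\rho$. That component is a polynomial, so we have a contradiction.

No negative exponents occur, and hence $\phi_k=0$ for all $k<0$. \emph{Under conditions (i) to (iii), the integrals with at most $\rho$ dots already give all relations:} $W_\rho$ consists of the solutions $Q\vec\xi$ with $\vec\xi$ orthogonal to $\R$, and $\dim V_0=\dim W_\rho$.

\section{Examples}
\label{sec:ex}

\subsection{Two-loop vacuum diagrams}

Let $k_1=q_1$, $k_2=q_2$, $k_3=q_1+q_2$ and $\vec I=(I_{011},I_{101},I_{110},I_{111})\tra$. Each tadpole factor is proportional to $u_i^{d/2-1}$. With $\lambda=(u_1-u_2-u_3)^2-4u_2u_3$, the remaining row of $A_1$ is the familiar equation
\begin{align}
\lambda\,\partial_1I_{111}={}&(d-3)(u_1-u_2-u_3)I_{111}-(d-2)I_{011}\nonumber\\
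&+\frac{d-2}{2u_1}\big[(u_1+u_2-u_3)I_{101}+(u_1-u_2+u_3)I_{110}\big]\,.
\label{eq:sunset}
\end{align}

Take first a massless line, $u_0=(0,u,u)$, and $v=(1,0,0)$. A power series solution has $y_2=y_3=0$ and constant $y_1$, and
\be
t(t-4u)\frac{dy_4}{dt}=(d-3)(t-2u)y_4-(d-2)y_1
\ee
fixes $y_4$. Thus $M=1$, and the first two orders give
\be
I_{111}=-\frac{d-2}{2(d-3)u}\,I_{011}\,,\qquad I_{211}=\frac{d-2}{4(d-5)u^2}\,I_{011}\,.
\ee
These agree with the known expressions in terms of $\Gamma$ functions. No regulator mass was used, although $I_{211}$ is infrared divergent in four dimensions.

Next, replace $I_{111}$ by $I_{211}$ in the basis, and take nonzero masses with $u_1=u_2+u_3$. Eq.~(\ref{eq:sunset}) has a solution with vanishing tadpoles and $I_{211}\propto(u_1-u_2-u_3)\lambda^{(d-5)/2}$, which starts at order $t$. The matrix $1+\A_{-1}$ that is inverted in ref.~\cite{GL} is therefore singular, and $\vec I(u_0)$ does not span $V_0$. In eq.~(\ref{eq:main}) this solution is simply one of the four columns of $Q$.

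For a numerator, consider the subfamily with lines 1 and 2. Here $\U=x_1x_2$, $R=(d-2)^2/(4u_1u_2)$ and $\langle(q_1\cdot q_2)^2\rangle=d/(4\U)$. Eq.~(\ref{eq:XK}) gives
\be
\frac{(q_1\cdot q_2)^2}{z_1z_2}=\frac d4\,\sigma I_{110}=\frac{u_1u_2}{d}\,I_{110}\,,
\ee
as expected from angular averaging.

\subsection{One-loop forward scattering}

Let $k_1=q+p$, $k_2=q$, $k_3=q-p$ with $p^2\neq0$. At generic masses the master integrals are three tadpoles and three bubbles, and partial fractions give
\be
C=\frac{I_{011}-2I_{101}+I_{110}}{\Delta}\,,\qquad \Delta=2p^2+u_1-2u_2+u_3\,.
\ee
At a general point of the plane $\Delta=0$ the masses are distinct and the connection is regular. Neither symmetries nor $\A_{-1}$ then give any relation. The residue $\vec r_C$, however, yields $I_{011}-2I_{101}+I_{110}=0$. So $\R$ can be nonzero even when all assumptions of ref.~\cite{GL} hold, and $\vec X_C$ is a necessary part of the input.

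\subsection{A four-loop vacuum diagram}

Join two bubbles, with lines $(1,2)$ and $(3,4)$, into a ring with a fifth line, and attach a tadpole with squared mass $u_6$. The top sector has the single master integral $C$. Its homogeneous equation is solved by the maximal cut
\be
\big[\lambda(u_1,u_2,u_5)\,\lambda(u_3,u_4,u_5)\big]^{(d-3)/2}\,\Big(\frac{u_6}{u_5}\Big)^{(d-2)/2}\,.
\ee
Let $u_5,u_6\to0$ with $u_1\neq u_2$ and $u_3\neq u_4$. The cut has a finite nonzero limit along every admissible line. The column of $\A$ that multiplies $C$ is therefore regular, and $\A_{-1}$ does not constrain $C$ for any direction $v$. The missing relation comes from one dot: the residue of $\partial_6C=(d-2)C/(2u_6)$ gives $C=0$, as it must for a massless tadpole.

\section{The algorithm and its cost}
\label{sec:alg}

\subsection{Building the connection}
\label{sec:build}

It remains to obtain the $A_i$ and $\vec X_C$ without guessing seeds. Let $\W$ be the ring of differential operators in the $x_i=-\partial_i$ with coefficients in $\KK(u)$, and let $\I$ be the left ideal of operators that annihilate $C$ in $V$.

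We start with the counting argument of Lipshitz \cite{Lipshitz}. Let $\HH_l$ be spanned by the $\prod z_i^{-\nu_i}$ with all $|\nu_i-1|\leq l$. By eq.~(\ref{eq:uaction}), $u_i$ maps $\U^{-j}\HH_l$ into $\U^{-j-2}\HH_{l+2L+1}$. For fixed $i$, the integrals $u^bx_i^jC$ with $|b|\leq\kappa$ and $j\leq\kappa$ can thus be written explicitly as $\U^{-2\kappa}h$ with $h\in\HH_{(2L+2)\kappa}$. There are more than $\kappa^{n+1}/n!$ of them, while this space has dimension at most $(4L+5)^n\kappa^n$. For
\be
\kappa=n!\,(4L+5)^n
\ee
the $h$ are linearly dependent. This gives a nonzero operator $\Lambda_i\in\I$ of order at most $\kappa$ that contains only the derivative $x_i$. Any left ideal containing all $\Lambda_i$ has codimension at most $\bar N=\kappa^n$. This proves the finiteness used in section \ref{sec:num}, so that $V=\W/\I$.

Singly exponential bounds for \emph{some} differential equations of an integral are well known \cite{BLS}. We need \emph{all} of them, and will get them from the dimension shift.\footnote{The task is a localization along $\U=0$. Gr\"obner basis algorithms for this and related problems are found in refs.~\cite{OTW,Brochet}.} Define
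\be
\tau P=P\big|_{d\to d-2}\;\U(x)\,,\qquad \Theta_i=\U^2x_i\,(u_i-\omega_i)\,.
\ee
Since $(\tau P)C=\sigma^{-1}(PC)$, an operator $P$ lies in $\I$ if and only if $\tau P$ does. The $\Theta_i$ are polynomial operators with $\Theta_iC=\U^2x_iz_iC=0$, and they obey $\tau\Theta_i=\U\Theta_i$.

The space $\HH$ is generated from $C$ by the $x_i$ and $z_i$, subject only to the relations $x_iz_iC=0$. By eqs.~(\ref{eq:M}) and (\ref{eq:uaction}), the $\Theta_i$ therefore generate the annihilator of $C$ in $\M$ once $\U$ is inverted. Hence any $P\in\I$, after multiplication by a polynomial in $u$, has the form $\sum_iP_i\,\U^{-j}\Theta_i$ with polynomial operators $P_i$. It follows that
\be
\tau^jP=\sum_iP_i\big|_{d\to d-2j}\,\Theta_i\,.
\label{eq:tauj}
\ee

We have no bound on $j$ at this point, but two chain arguments make one unnecessary. Let $\J_k\subset\I$ be the left ideal generated by the $\Theta_i$ and by the $\tau^l\Lambda_i$ with $l\leq k$. Then $\J_{k+1}=\J_k+\W\,\tau\J_k$, so the chain is constant after its first repetition. As $\J_0$ has codimension at most $\bar N$, the ideal $\J=\J_{\bar N}$ is stable under $\tau$. Thus $\tau$ acts on $\W/\J$, linearly up to the shift of $d$. The kernels of its powers form an increasing chain of subspaces, which is also constant after at most $\bar N$ steps. With eq.~(\ref{eq:tauj}) we conclude that
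\be
\I=\big\{P\in\W:\ \tau^{\bar N}P\in\J\big\}\,.
\label{eq:ann}
\ee

Membership in $\J$ is decided by covariant differentiation. Let $\mathcal B$ be the $\KK(u)$-span of the $x^a$ with $a_i<\operatorname{ord}\Lambda_i$. Left multiplication by $x_i$, followed by reduction with $\Lambda_i$ made monic, defines a first-order matrix operator $\hat x_i$ on $\mathcal B$. Let $\mathcal B'$ be the smallest subspace that is stable under the $\hat x_i$ and contains the images of all $[\hat x_i,\hat x_j]$, as well as the vectors $P(\hat x)1$ for the generators $P$ of $\J$. Then $\mathcal B'\subset\J$, and $\mathcal B/\mathcal B'$ is a $\W$-module generated by the element $1$, which $\J$ annihilates. Therefore $\mathcal B/\mathcal B'=\W/\J$. One finds $\mathcal B'$ by applying the $\hat x_i$ repeatedly and keeping only vectors that raise the rank, which happens at most $\bar N$ times.

By eq.~(\ref{eq:ann}), the linear relations among the integrals $x^aC$ are those among the classes of $x^a\U^{\bar N}$ in $\mathcal B/\mathcal B'$, with $d$ shifted to $d+2\bar N$. Linear algebra now gives a scalar basis of $V$, the matrices $A_i$ and the vector $\vec X_C$.

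\subsection{Counting operations}
\label{sec:cost}

We count arithmetic operations and zero tests in $\KK_0$. Call a quantity \emph{moderate} if it is at most $2^{\mathrm{poly}(n+E)}$, for a universal polynomial. Since $\U\neq0$ implies $L\leq n$, both $\kappa$ and $\bar N$ are moderate.

A polynomial of moderate degree in $d$ and the $u_i$ has a moderate number of terms. Fraction-free elimination on a matrix of moderate size and degree therefore has moderate cost, and its results have moderate degree by Cramer's rule. If denominators are kept as powers of a fixed polynomial, degrees grow only linearly with the number of covariant derivatives. Section \ref{sec:build} consists of a fixed number of stages of these two kinds; in particular, the vectors spanning $\mathcal B'$ are iterated derivatives of the initial ones, and elimination serves only to select them. So the cost of that section is moderate, and so are the degrees of $A_i$ and $\vec X_C$.

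An admissible $v$ is found in an integer grid whose side exceeds the degree of the common denominator. The scalar integrals in eqs.~(\ref{eq:dots}) and (\ref{eq:Rbound}) number at most $((L+1)n+2)^n$. Their vectors $\vec X_K(t)$ can be computed at moderate cost, and their pole orders at $t=0$ have a moderate bound $o\geq0$.

To find $Q$, pick a regular point $t_1$ of $\A$. Choose a polynomial vector $\vec f(t)$ of degree less than $N$ such that $(d/dt-\A\tra)^j\vec f=\vec e_{j+1}$ at $t_1$ for $0\leq j<N$. These conditions are triangular in the Taylor coefficients of $\vec f$. For $y=\vec f\cdot\vec y$ we then have $(y,y',\dots,y^{(N-1)})\tra=\Xi\,\vec y$, with a rational matrix $\Xi$ that is invertible since $\Xi(t_1)=1$. So eq.~(\ref{eq:ode}) is equivalent to a scalar equation of moderate order and degree. The Taylor coefficients of $y$ obey a recursion
\be
b_0(j)\,y_j+b_1(j)\,y_{j-1}+\dots=0
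\label{eq:rec}
\ee
with polynomials $b_l$ and $b_0\neq0$.

The only danger is a very large integer root of $b_0$. Let $j_0$ be the largest non-negative one, if there is any. Then eq.~(\ref{eq:rec}) has a solution $y=t^{j_0}+\dots$. Let $o'\geq0$ bound the pole order of $\Xi^{-1}$, and suppose that $j_0>N+o+o'$. The corresponding $\vec y$ is a nonzero power series solution $Q\vec\xi$, and $\vec X_K\cdot\vec y=O(t)$ for all integrals listed in eqs.~(\ref{eq:dots}) and (\ref{eq:Rbound}). By eq.~(\ref{eq:Rbound}), $\vec\xi$ is orthogonal to $\R$. By eq.~(\ref{eq:dots}), it defines the zero functional on $V_0$. This contradicts section \ref{sec:limit}, and hence
\be
j_0\leq N+o+o'\,.
\ee
We solve eq.~(\ref{eq:rec}) up to this order as one linear system and discard the solutions for which $\vec y$ has a pole. All higher coefficients follow uniquely. This gives $Q$, then $\R$ by eq.~(\ref{eq:Rbound}), and a basis of $V_0$ by eqs.~(\ref{eq:main}) and (\ref{eq:dots}).

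Finally, let a target integral have numerator degree and sum of indices at most $s\geq2$. Its Gaussian average follows from the degree-lowering relations of appendix \ref{app:gauss}, applied to $s^{\mathrm{poly}(n+E)}$ monomials. Eq.~(\ref{eq:XK}) involves a number of shifts and derivatives that is polynomial in $s$ and $n$. The degree of $\vec X_K$, and with it the order to which $Q$ is needed, is thus a moderate number times a fixed power of $s$. Altogether, \emph{a basis of $V_0$ and the coordinates of the target are obtained in}
\be
s^{\mathrm{poly}(n+E)}
\ee
\emph{operations, for every family and every mass configuration.} This is our third result. An exponential dependence on $n$ cannot be avoided, since the generic one-loop family with $n$ propagators already has $2^n-1$ master integrals.

\section{Conclusions}
\label{sec:concl}

We have shown that the connection at generic masses, together with the reduction of the corner integral, determines all IBP relations of a family at every mass configuration. One expansion variable suffices: constant terms give the reduction, and an explicit finite list of residues gives the relations. The connection itself can be built from the Symanzik polynomials, and the whole procedure has singly exponential cost.

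Several questions remain open.
\begin{itemize}
\item We have not implemented the algorithm and make no claim about running times. The value of $\kappa$ in section \ref{sec:build} is far too large for direct use. The argument leading to eq.~(\ref{eq:ann}) works for any nonzero $\Lambda_i\in\I$, however, with $\bar N$ the product of their orders.
\item The bounds on the number of dots use only the degrees of the Symanzik polynomials. Their determinantal structure may allow much smaller ones.
\item We have counted field operations and have not bounded the size of the numbers involved.
\item Completeness refers to the IBP identities of the given family. Relations that need graph symmetries or a larger family are not covered, nor is a vanishing external Gram determinant.
\end{itemize}

\appendix

\section{IBP identities and Gaussian averages}
\label{app:gauss}

Here we prove eq.~(\ref{eq:M}). Bitoun, Bogner, Klausen and Panzer \cite{BBKP} showed that the inverse dimension shift follows from the IBP identities, and the use of a Capelli-type identity in this context is theirs. We need the stronger fact that $\U$ is bijective.

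Trade the variables $u_i$ for the $z_i$. An integrand is then a sum of products $\mathcal Nh$ with $h\in\HH$. By the chain rule, an IBP operator acts on $\mathcal Nh$ as it acts on $\mathcal Ne^{-\Sigma}$, $\Sigma=\sum_ix_ik_i^2$, with the resulting factors $x_i$ applied to $h$. Hence $\M=\mathcal P\otimes_{\KK[x]}\HH$, where $\mathcal P$ is the space of polynomials in $x$ and the scalar products, times $e^{-\Sigma}$, modulo IBP expressions. We must show that $\mathcal P=\KK[x,1/\U]$.

Write $\Sigma=\sum_{a,b}B_{ab}\,q_a\cdot q_b+\dots$, so that $\U=\det B$. The IBP identities express $\sum_bB_{ab}(q_b\cdot\pi)\mathcal N$ through terms of lower degree in the loop momenta. Once $\U$ is inverted, every $\mathcal N$ thus reduces to a multiple of $1$. The Gaussian average vanishes on IBP expressions, since it is polynomial in $d$ and the external invariants and does so for real momenta in all large integer dimensions. It maps $1$ to $1$, and so it identifies $\mathcal P[1/\U]$ with $\KK[x,1/\U]$. It remains to see that $\U$ is already bijective on $\mathcal P$.

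As the external Gram matrix is invertible, we can use the coordinates $y_{aj}=q_a\cdot p_j$ and $Y_{ab}=q_{a\perp}\cdot q_{b\perp}$, where $\perp$ denotes the part orthogonal to all $p_j$. The IBP expressions span the same space as the images of the operators $\partial/\partial y_{aj}$ and
\be
O_{ab}=\mathcal E_{ab}+(d-E)\delta_{ab}\,,\qquad
\mathcal E_{ab}=2\sum_cY_{ac}\tilde\partial_{cb}\,,\qquad
\tilde\partial_{ab}=\frac{1+\delta_{ab}}2\frac{\partial}{\partial Y_{ab}}\,.
\ee
Moreover, $\Sigma-\operatorname{tr}BY$ does not depend on $Y$. Treat the symmetric matrix $B$ as generic, and let $\mathcal P_\perp$ be $\KK[B,Y]\,e^{-\operatorname{tr}BY}$ modulo the images of the $O_{ab}$. Then $\mathcal P$ is the cokernel of $\KK[x]$-linear operators, the $y$-derivatives, on $\KK[x,y]\otimes_{\KK[B]}\mathcal P_\perp$. It is therefore enough to show that $\det B$ is bijective on $\mathcal P_\perp$.

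Let $\mathcal D$ be the ring of polynomial differential operators in $Y$. The map $P\mapsto Pe^{-\operatorname{tr}BY}$ identifies $\mathcal P_\perp$ with $\mathcal D/\sum O_{ab}\mathcal D$. Multiplication by $\det B$ becomes right multiplication by $(-1)^L\det\tilde\partial$. Turnbull's identity \cite{Turnbull} states that
\be
2^L\det Y\,\det\tilde\partial=\det\big(\mathcal E_{ab}+(L-a)\delta_{ab}\big)\,,
\ee
with the factors on the right ordered by columns. Conjugation with $\det Y$ gives the same formula for $\det\tilde\partial\,\det Y$, with $L-a$ replaced by $L-a+2$. In the quotient,
\be
P\,\mathcal E_{ab}=-(d-E)\delta_{ab}P-[\mathcal E_{ab},P]\,.
\ee
The commutator preserves the finite-dimensional space $\mathcal D_k$ of operators of total degree at most $k$ in $Y$ and $\tilde\partial$. Right multiplication by either product of determinants is thus induced by a matrix on $\mathcal D_k$ that is polynomial in $d$, with leading term $(-d/2)^L$ times the identity. This matrix is invertible over $\KK$. The induced map on the image of $\mathcal D_k$ is then surjective, and hence bijective, for every $k$. So both products act bijectively on $\mathcal P_\perp$. One of them shows that $\det\tilde\partial$ is surjective and the other that it is injective.

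\section{The degree bound}
\label{app:hodge}

Here we prove the statement below eq.~(\ref{eq:H}), for $\U\neq0$. The core is the comparison of Hodge and pole order filtrations due to Deligne and Dimca \cite{DD}, in its version for fractional powers. Filtrations inspired by Hodge theory are used in ref.~\cite{Bree} for a different purpose, the ordering of Feynman integrals.

We first pass to the Lee--Pomeransky polynomial $\G=\U+\F$ \cite{LP}, of degree $\delta\leq L+1$. Let $f$ be a homogeneous polynomial of degree $j$ and let $\beta\in-d/2+\mathbb Z$. Write $[f\U^\beta]$ for the class of $f\U^\beta e^{-\F/\U}$ in $H(\U,\F)$. The Euler operator gives
\be
[f\F\U^{\beta-1}]=(j+m+L\beta)\,[f\U^\beta]\,.
\label{eq:euler}
\ee
Define
\be
\Psi(f\G^\beta)=\frac{\Gamma(\gamma)}{\Gamma(-\beta)}\,[f\U^\beta]\,,\qquad \gamma=-(L+1)\beta-j-m\,.
\ee
Up to one overall factor, the coefficients are nonzero elements of $\KK$. By eq.~(\ref{eq:euler}),
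\be
\Psi(f\U\G^{\beta-1})+\Psi(f\F\G^{\beta-1})=\frac{\Gamma(\gamma)\,(\gamma+j+m+L\beta)}{\Gamma(1-\beta)}\,[f\U^\beta]=\Psi(f\G^\beta)\,,
\ee
so $\Psi$ is a well-defined surjection from $\KK[x,1/\G]\,\G^{-d/2}$ to $H(\U,\F)$. With a prime denoting $\partial/\partial x_i$,
\be
\Psi\big((f\G^\beta)'\big)=\frac{\Gamma(\gamma+1)}{\Gamma(-\beta)}\,\big[f'\U^\beta-(\gamma+1)f\U'\U^{\beta-1}-f\F'\U^{\beta-1}\big]\,.
\ee
By eq.~(\ref{eq:euler}) applied to $f\U'\F\U^{\beta-2}$, the bracket is the class of $(f\U^\beta e^{-\F/\U})'$, which is zero. It therefore suffices to show that
\be
H_\beta=\{\text{polynomials in $x$ and $1/\G$}\}\;\G^\beta\big/\text{total derivatives}
\ee
is spanned by the $x^a\G^\beta$ with $|a|\leq m\delta$ when $\beta$ is an indeterminate.

We prove this first over $\mathbb C$ for $\beta=-m-1/l$, with an integer $l>\delta$. Let $X\subset\mathbb P^m$ be the complement of $\G=0$ in affine space, and let $\mathcal S$ be the direct image of $\mathcal O_X\G^{-1/l}$ on $\mathbb P^m$. As $X$ is affine, $H_\beta=\mathbb H^m(\mathbb P^m,\Omega^\bullet\otimes\mathcal S)$. This is a direct summand of the cohomology of the cyclic cover of $X$ defined by $\G^{1/l}$. The sheaf $\mathcal S$ carries a Hodge filtration $F_0\subset F_1\subset\dots$, of which we use two properties.
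\begin{itemize}
\item The image of $\mathbb H^m$ of the subcomplex $F_0\to\Omega^1\otimes F_1\to\dots\to\Omega^m\otimes F_m$ is the step $F^0$ of the Hodge filtration on $H_\beta$ \cite{Saito}. In the cohomology of a smooth variety this step is the whole space.
\item If locally $\mathcal S=\mathcal O[1/h]\,h^{-\alpha}$, with $h$ regular and $\alpha>0$ rational, then $F_k\subset\mathcal O(kD)\,h^{-\alpha}$, where $D$ is the reduced divisor of $h$ \cite{MP}.
\end{itemize}
In a chart where the hyperplane at infinity is $\eta=0$, write $\G=\tilde\G/\eta^\delta$, and take $h=\tilde\G\,\eta^{l-\delta}$ and $\alpha=1/l$. The second property gives
\be
F_k\subset P_k=\mathcal O\cdot\tilde\G^{-k}\eta^{-k-1}\G^{-1/l}\cong\mathcal O(k\delta+k+1)\,.
\ee
Derivatives map $P_k$ into $P_{k+1}$. By the first property, $H_\beta$ is then a quotient of $\mathbb H^m$ of the complex with terms $\Omega^k\otimes P_k$. These terms have no higher cohomology, by Bott's vanishing theorem $H^i(\mathbb P^m,\Omega^k(j))=0$ for $i,j>0$. Hence $H_\beta$ is spanned by the global sections of $\Omega^m\otimes P_m\cong\mathcal O(m\delta)$. These are the forms $f\,\G^\beta d^mx$ with $\deg f\leq m\delta$.

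It remains to pass to generic $\beta$. The winding number of $\G$ defines a local system on $X$ with fibre $\mathbb C[\zeta,\zeta^{-1}]$, whose homology is finitely generated over this principal ideal domain. There are thus compact twisted cycles $c_1,\dots,c_g$ that specialize to a basis of the $m$-th twisted homology for all but finitely many values of $\zeta=e^{2\pi i\beta}$. By Deligne's comparison theorem for regular connections \cite{Deligne}, integration pairs this homology perfectly with $H_\beta$ for every complex $\beta$. The periods
\be
\int_{c_j}x^a\,\G^\beta\,d^mx\,,\qquad |a|\leq m\delta\,,
\ee
form a matrix that is entire in $\beta$. We have just seen that it has rank $g$ at $\beta=-m-1/l$ for large $l$. It then has rank $g$, and the monomials span $H_\beta$, for all $\beta$ outside a countable set. Since $\KK_0$ is countable, one such $\beta$ is transcendental over $\KK_0$. The substitution $d=-2\beta$ embeds $\KK$ in $\mathbb C$. A set of vectors that spans after a field extension already spans before it, which completes the proof.

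\end{document}
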